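\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\newcommand{\Dj}{\Delta_j}
\newcommand{\hIC}{\widehat{IC}}
\newcommand{\hIV}{\widehat{IV}}
\newenvironment{assumption}[1]
 {\begin{center}\begin{minipage}{0.9\linewidth}\textbf{#1}. }
 {\end{minipage}\end{center}}

\title{A SHORT PROOF THAT THRESHOLDING SEPARATES THE DIFFUSION COVARIATION FROM THE CO-JUMPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gobbi and Mancini proved that the threshold realized covariance of two It\^o semimartingales is a consistent estimator of the covariation $IC$ of their diffusion parts, even when the jumps have infinite activity. We prove this theorem in about one page, from textbook facts on quadratic variation and a fourth moment bound for Brownian integrals. The proof looks at the increments that the threshold discards. They are too few to carry any of the variation of the diffusion part, and they exhaust the variation of the jump part. No estimate on the jumps is needed, and small and large jumps are never separated. The argument allows any semimartingale jump part, uneven observation times, and any threshold $r_h\to0$ with $h/r_h\to0$, where $h$ is the largest step between observations.
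\end{abstract}

\section{Introduction}

Let two processes follow the dynamics
$$
dX^{(q)}_t=a^{(q)}_t\,dt+\sigma^{(q)}_t\,dW^{(q)}_t+dJ^{(q)}_t,\qquad q=1,2,\quad t\in[0,T],
$$
where the Brownian motions $W^{(1)},W^{(2)}$ have instantaneous correlation $\rho_t$ and $J^{(1)},J^{(2)}$ are pure jump semimartingales. Both processes are recorded at times $0=t_0<\dots<t_n=T$, with largest step $h$. The quantity to be recovered is the \emph{integrated covariation} $IC_T=\int_0^T\rho_t\sigma^{(1)}_t\sigma^{(2)}_t\,dt$.

Summing the products of the increments $\Dj X^{(q)}=X^{(q)}_{t_j}-X^{(q)}_{t_{j-1}}$ gives in the limit $IC_T$ plus the sum of the \emph{co-jumps} $\Delta J^{(1)}_s\Delta J^{(2)}_s$. To remove the latter, Gobbi and Mancini \cite{GM} use
$$
\hIC_{T,n}=\sum_{j=1}^n \Dj X^{(1)}1_{\{(\Dj X^{(1)})^2\le r_h\}}\,\Dj X^{(2)}1_{\{(\Dj X^{(2)})^2\le r_h\}}.
$$
Their main theorem (\cite{GM}, Theorem 4.2) states that $\hIC_{T,n}\to IC_T$ in probability, for jumps of possibly infinite activity, whenever $r_h\to0$ and $h\log(1/h)/r_h\to0$. The purpose of this paper is to give a simpler proof of that theorem. The central limit theorem and the result on asynchronous data in \cite{GM} concern finite activity jumps only, and are not revisited here.

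The threshold method is due to Mancini \cite{Man01}, who treats one process with L\'evy small jumps in \cite{Man09}. The proofs in \cite{Man09} and \cite{GM} first settle the finite activity case, by means of L\'evy's modulus of continuity. In \cite{GM} the general error is then split into five terms, most of which are split again and controlled by three lemmas on the small jumps. Jacod (\cite{Jac08}, Theorem 2.4(iii)) treats one It\^o semimartingale with a power threshold, by comparison with functionals covered by the general laws of large numbers of that paper. The closest earlier argument is the multivariate one of Jacod and Protter (\cite{JP}, Section 9.2 and Chapter 13; see \cite{Bib}, Section 2, for an outline of the method). They compare the truncated increments with those of the continuous part, after localizing the jump coefficients and proving moment bounds for the truncated increments of the jump part.

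We make the same comparison, but without estimating the jumps. Write $X=M+Y$ for either process, with $M=\int\sigma\,dW$. Used as an approximation of $\Dj M$, the truncated increment has error $-\Dj M$ if it is discarded and $\Dj Y$ if it is kept. Both errors are small in the sum of squares:
\begin{enumerate}
\item The number of discarded increments is at most $\sum_j(\Dj X)^2/r_h$, which is negligible compared with $1/h$. So few increments carry none of the variation of $M$.
\item Each jump eventually lies in a discarded interval. The discarded increments of $Y$ therefore account for $\sum_s(\Delta Y_s)^2$. This is the whole quadratic variation of $Y$, so nothing is left for the increments that are kept.
\end{enumerate}
The second observation replaces all the analysis of small jumps. In particular the proof uses no jump measure, no compensator, no auxiliary cut-off on the jump sizes and no preliminary finite activity theorem.

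The individual devices are known. Chebyshev's inequality for the number of large increments, and the Cauchy--Schwarz inequality for cross terms, appear in \cite{Man09} and \cite{GM}. Moments are used in place of the modulus of continuity in \cite{Jac08} and \cite{JP}. Isolating finitely many jumps in separate intervals is classical (\cite{Lep}, \cite{Fol}; see also \cite{Jac08}, Section 3.1). Our contribution is their arrangement, and chiefly the control of the kept increments of $Y$ through the discarded ones, which we have not found in earlier proofs.

Section 2 fixes the assumptions and lists the standard facts that we use. Section 3 states the results and Section 4 concludes. The proofs are in Section 5.

\section{Framework and notation}

All processes are defined on a filtered space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},P)$ satisfying the usual conditions, with $T<\infty$. The model is
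\begin{equation}\label{model}
X^{(q)}_t=\int_0^t a^{(q)}_s\,ds+\int_0^t\sigma^{(q)}_s\,dW^{(q)}_s+J^{(q)}_t,\qquad q=1,2.
\end{equation}
For each $n$ the observation times form a deterministic partition $0=t_0<\dots<t_n=T$, not necessarily even, and $h=\max_j(t_j-t_{j-1})\to0$ as $n\to\infty$. The first two assumptions below are those of \cite{GM}. The starred ones are weaker than their counterparts there.

\begin{assumption}{A1}
$W^{(1)}$ and $W^{(2)}$ are standard $(\mathcal F_t)$-Brownian motions with $d\langle W^{(1)},W^{(2)}\rangle_t=\rho_t\,dt$.
\end{assumption}
\begin{assumption}{A2}
The processes $a^{(q)}$, $\sigma^{(q)}$ and $\rho$ are adapted and c\`adl\`ag.
\end{assumption}
\begin{assumption}{A3*}
The threshold $r_h>0$ is deterministic, $r_h\to0$ and $h/r_h\to0$.
\end{assumption}
\begin{assumption}{A4*}
Each $J^{(q)}$ is a semimartingale, null at $0$, whose continuous martingale part is zero.
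\end{assumption}

\begin{example}\label{exGM}
In Theorem 4.2 of \cite{GM} each jump part has the form
$$
J_t=\int_0^t\!\!\int_{|\gamma|>1}\gamma(s,x)\,\mu(dx,ds)+\int_0^t\!\!\int_{|\gamma|\le1}\gamma(s,x)\,\tilde\mu(dx,ds).
$$
Here $\mu$ is a Poisson random measure, $\tilde\mu$ is its compensated version, $\gamma$ is predictable, and $\int 1\wedge\gamma^2(s,x)\,dx$ is locally bounded (their assumption A4$'$). The first term has finite variation and the second is a purely discontinuous local martingale, so \textbf{A4*} holds. Their assumption A3, namely $r_h\to0$ and $h\log(1/h)/r_h\to0$, implies \textbf{A3*}.
\end{example}

\noindent\textbf{Notation.}
\begin{itemize}
\item For a c\`adl\`ag process $Z$ we put $\Dj Z=Z_{t_j}-Z_{t_{j-1}}$ and $\Delta Z_s=Z_s-Z_{s-}$. An unrestricted sum over $j$ runs from $1$ to $n$.
\item $M^{(q)}=\int_0^\cdot\sigma^{(q)}_s\,dW^{(q)}_s$ and $Y^{(q)}=X^{(q)}-M^{(q)}$. Thus $Y^{(q)}$ contains the drift and the jumps, and its continuous martingale part is zero.
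\item $\Dj X^{(q)}_\star=\Dj X^{(q)}1_{\{(\Dj X^{(q)})^2\le r_h\}}$ is the truncated increment.
\item $IC_t=\int_0^t\rho_s\sigma^{(1)}_s\sigma^{(2)}_s\,ds=[M^{(1)},M^{(2)}]_t$ and $\hIC_{t,n}=\sum_{j:\,t_j\le t}\Dj X^{(1)}_\star\Dj X^{(2)}_\star$.
\item $IV^{(q)}_t=\int_0^t(\sigma^{(q)}_s)^2\,ds$ and $\hIV{}^{(q)}_{t,n}=\sum_{j:\,t_j\le t}(\Dj X^{(q)}_\star)^2$.
\end{itemize}

\noindent\textbf{Standard facts.} Let $U,V$ be semimartingales, with continuous martingale parts $U^c,V^c$.
\begin{itemize}
\item[\textbf{F1}.] $\sum_j\Dj U\,\Dj V\toP[U,V]_T$. If $U$ and $V$ are continuous, then moreover
$$\sup_{t\le T}\Big|\sum_{j:\,t_j\le t}\Dj U\,\Dj V-[U,V]_t\Big|\toP0.$$
This is Theorem I.4.47 of \cite{JS}. The sums there include the incomplete last increment, which is uniformly negligible for continuous paths.
\item[\textbf{F2}.] $[U,V]_t=\langle U^c,V^c\rangle_t+\sum_{0<s\le t}\Delta U_s\Delta V_s$ (\cite{JS}, Theorem I.4.52).
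\item[\textbf{F3}.] There is a universal constant $C$ such that $E[(N_t-N_s)^4]\le C\,E[(\langle N\rangle_t-\langle N\rangle_s)^2]$ for every continuous local martingale $N$ and all $s\le t$. This is the Burkholder--Davis--Gundy inequality (\cite{RY}, Theorem IV.4.1).
\end{itemize}

\section{Finite or infinite activity jumps: consistency}

The first statement involves one process at a time. It says that thresholding recovers the increments of the Brownian integral.

\begin{proposition}[Recovery of the diffusion increments]\label{prop}
Under \textbf{A1}, \textbf{A2}, \textbf{A3*} and \textbf{A4*}, for $q=1,2$,
$$
R^{(q)}_n:=\sum_j\big(\Dj X^{(q)}_\star-\Dj M^{(q)}\big)^2\toP0 .
$$
\end{proposition}

The bivariate result follows from it by the Cauchy--Schwarz inequality, so the dependence between the two jump parts plays no role.

\begin{theorem}[Consistency]\label{thm}
Under \textbf{A1}, \textbf{A2}, \textbf{A3*} and \textbf{A4*}, as $n\to\infty$,
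$$
\sup_{t\le T}\big|\hIC_{t,n}-IC_t\big|\toP0 .
$$
\end{theorem}

By Example \ref{exGM}, this contains Theorem 4.2 of \cite{GM}, together with the extensions to uneven steps and to arbitrary $t\le T$ mentioned there.

\begin{corollary}[Integrated variances and co-jumps]\label{cor}
Under the same assumptions, $\sup_{t\le T}|\hIV{}^{(q)}_{t,n}-IV^{(q)}_t|\toP0$ for $q=1,2$, and
$$
\sum_j\Dj X^{(1)}\Dj X^{(2)}-\hIC_{T,n}\toP\sum_{0<s\le T}\Delta J^{(1)}_s\Delta J^{(2)}_s .
$$
\end{corollary}

\begin{remark}[Choice of the threshold]
Neither limit in \textbf{A3*} can be dropped. Take $h=T/n$ and $X^{(1)}=X^{(2)}=X$, and let $c>0$.

If $r_h\le ch$ along a subsequence, let $X$ be a Brownian motion. Along that subsequence $\hIC_{T,n}\le\sum_j(\Dj X)^21_{\{(\Dj X)^2\le ch\}}$. With $G$ standard Gaussian, the right side tends in probability to $T\,E[G^21_{\{G^2\le c\}}]<T=IC_T$.

If $r_h\ge c^2$ along a subsequence, let $X=cN$ with $N$ a Poisson process. Along that subsequence $\hIC_{T,n}\to c^2N_T$ a.s., whereas $IC_T=0$.

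For finite activity jumps, sharp conditions of this kind are due to Figueroa-L\'opez and Nisen \cite{FN13,FN19}.
\end{remark}

\section{Conclusions}

The consistency of $\hIC$ rests on two properties of the discarded intervals: they are few, and they eventually contain any given jump. The condition $h/r_h\to0$ gives the first and $r_h\to0$ gives the second. The structure of the jump part enters only through the identity $[Y,Y]_T=\sum_s(\Delta Y_s)^2$, which is why finite and infinite activity need no separate treatment. The argument gives no speed of convergence. As discussed in \cite{GM}, the speed does depend on the activity of the jumps.

\section{Appendix}

\begin{proof}[\textbf{Proof of Proposition \ref{prop} [Recovery of the diffusion increments]}]
We omit the superscript $q$. Let $L_n=\{j:(\Dj X)^2>r_h\}$ be the set of discarded indices. Since $\Dj X_\star$ equals $0$ for $j\in L_n$ and equals $\Dj M+\Dj Y$ otherwise,
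\begin{equation}\label{split}
R_n=\sum_{j\in L_n}(\Dj M)^2+\sum_{j\notin L_n}(\Dj Y)^2 .
\end{equation}

\emph{First sum.} By the definition of $L_n$ we have $\#L_n\le r_h^{-1}\sum_j(\Dj X)^2$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{few}
\Big(\sum_{j\in L_n}(\Dj M)^2\Big)^2\le\#L_n\sum_j(\Dj M)^4
\le\frac h{r_h}\cdot\sum_j(\Dj X)^2\cdot\frac1h\sum_j(\Dj M)^4 .
\end{equation}
On the right, the first factor tends to zero by \textbf{A3*} and the second is bounded in probability by \textbf{F1}. For the third, note that on the event $\{\sup_t|\sigma_t|\le K\}$ the process $M$ coincides a.s.\ with $M^K=\int_0^\cdot\sigma_s1_{\{|\sigma_s|\le K\}}\,dW_s$. By \textbf{F3},
$$
\sum_jE[(\Dj M^K)^4]\le CK^4\sum_j(t_j-t_{j-1})^2\le CK^4Th .
$$
Hence, for all $K,\lambda>0$ and all $n$,
$$
P\Big(\frac1h\sum_j(\Dj M)^4>\lambda\Big)\le P\Big(\sup_t|\sigma_t|>K\Big)+\frac{CK^4T}{\lambda}.
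$$
The paths of $\sigma$ are c\`adl\`ag and so bounded on $[0,T]$. Taking $K$ large and then $\lambda$ large shows that the third factor is bounded in probability. So the first sum in (\ref{split}) tends to zero in probability.

\emph{Second sum.} Put $Q=\sum_{0<s\le T}(\Delta Y_s)^2$. As $Y^c=0$, facts \textbf{F1} and \textbf{F2} give $Q<\infty$ a.s.\ and
\begin{equation}\label{all}
\sum_j(\Dj Y)^2\toP Q .
\end{equation}
Fix a path and a finite set $S$ of jump times of $Y$. For $s\in S$, let $j(s)$ be the index with $t_{j(s)-1}<s\le t_{j(s)}$. Since $Y$ is c\`adl\`ag, $M$ is continuous and $h\to0$, both $\Delta_{j(s)}Y$ and $\Delta_{j(s)}X$ tend to $\Delta Y_s\ne0$. Since also $r_h\to0$, for large $n$ the indices $j(s)$, $s\in S$, are distinct and belong to $L_n$. Therefore $\liminf_n\sum_{j\in L_n}(\Dj Y)^2\ge\sum_{s\in S}(\Delta Y_s)^2$. Taking the supremum over $S$,
\begin{equation}\label{discarded}
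\liminf_{n\to\infty}\sum_{j\in L_n}(\Dj Y)^2\ge Q\qquad\text{a.s.}
\end{equation}
It follows from (\ref{all}) and (\ref{discarded}) that
$$
0\le\sum_{j\notin L_n}(\Dj Y)^2\le\Big|\sum_j(\Dj Y)^2-Q\Big|+\Big(Q-\sum_{j\in L_n}(\Dj Y)^2\Big)^{+}\toP0 .\qedhere
$$
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm} [Consistency]}]
Put $V^{(q)}_n=\sum_j(\Dj M^{(q)})^2$, which is bounded in probability by \textbf{F1}. Write $\Dj X^{(q)}_\star=\Dj M^{(q)}+(\Dj X^{(q)}_\star-\Dj M^{(q)})$ for $q=1,2$ and expand the product. The Cauchy--Schwarz inequality gives
$$
\sup_{t\le T}\Big|\hIC_{t,n}-\sum_{j:\,t_j\le t}\Dj M^{(1)}\Dj M^{(2)}\Big|
\le\sqrt{R^{(1)}_nV^{(2)}_n}+\sqrt{V^{(1)}_nR^{(2)}_n}+\sqrt{R^{(1)}_nR^{(2)}_n}.
$$
The right side tends to zero in probability by Proposition \ref{prop}. By \textbf{F1}, the sum on the left tends to $[M^{(1)},M^{(2)}]_t=IC_t$ in probability, uniformly in $t$.
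\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor} [Integrated variances and co-jumps]}]
The first claim is Theorem \ref{thm} for the pair $(X^{(q)},X^{(q)})$. For the second, \textbf{F1} and \textbf{F2} give $\sum_j\Dj X^{(1)}\Dj X^{(2)}\toP IC_T+\sum_{0<s\le T}\Delta J^{(1)}_s\Delta J^{(2)}_s$, and we subtract $\hIC_{T,n}\toP IC_T$.
\end{proof}

\end{document}
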